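\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\lto}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\begin{center}
{\huge\bf Smoothing causal functions\\[.2cm] by mollifying reachable sets.}

\vspace{.4cm}
-----
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\textbf{Abstract. }
We give a short, self-contained proof of the theorem of Bernard and Suhr that special causal
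functions of a closed cone field are uniform limits of smooth Lyapunov functions.
The only smoothing operation is the convolution, in a single chart, of the indicator function of a reachable set.

\begin{center}
-----
\end{center}

\textbf{R\'esum\'e. }
Nous donnons une preuve courte et autonome du th\'eor\`eme de Bernard et Suhr selon lequel les fonctions
causales sp\'eciales d'un champ de c\^ones ferm\'e sont limites uniformes de fonctions de Lyapunov lisses.
La seule r\'egularisation utilis\'ee est la convolution, dans une carte, de l'indicatrice d'un ensemble accessible.
\end{small}

\section{Definitions and Results}

Bernal and S\'anchez \cite{besa1,besa2} showed that a spacetime which carries a continuous time function
also carries a temporal function. Other constructions, valid for more general cones, use weak KAM theory
\cite{FS}, Conley theory \cite{BS1}, or volume functions together with the smoothing of anti-Lipschitz functions
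\cite{cgm,mi}. For flows, the approximation of continuous Lyapunov functions by smooth ones is studied in \cite{FP}.
Bernard and Suhr \cite{BS2} obtained an approximation theorem which holds for all closed cone fields,
including those with singular points or with recurrence.

Their proof turns a superlevel set into a trapping domain for an open enlargement of the cone field.
It then calls on \cite{BS1} to smooth the boundary of this domain, to build a Lyapunov function from the smooth domain,
and to control the critical set. The proof given here needs neither enlargements nor trapping domains,
and it uses no result from the papers above. Besides calculus, its tools are Ascoli's theorem and the separation
of a point from a closed convex cone in $\Rm^m$.

The setting is that of \cite{BS2}. Let $M$ be a Riemannian manifold of dimension $m\geq 1$, second countable and without boundary.

\begin{defn}
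A closed cone field is a subset $\mC\subset TM$ whose union with the zero section is closed, and whose
fibers $\mC(x)$ are convex, invariant under multiplication by positive numbers, and either equal to $T_xM$
or contained in an open half-space $\{v: p\cdot v>0\}$, with $p\neq0$.
\end{defn}

We fix such a field. The point $x$ is {\it singular} if $\mC(x)=T_xM$. Empty fibers are allowed, and
$\mD:=\{x:\mC(x)\neq\emptyset\}$ is the {\it domain} of $\mC$. A {\it causal curve} is a locally Lipschitz curve
$\gamma$ with $\dot\gamma(t)\in \mC(\gamma(t))\cup\{0\}$ for almost every $t$.

\begin{defn}
A causal function is a continuous function $f:M\lto\Rm$ which is nondecreasing along causal curves.
A point $x$ is neutral for $f$ if it is singular, or if some causal curve goes from $x$ to a point $y\neq x$ with $f(y)=f(x)$.
A real number $a$ is a strict value if the level $\{f=a\}$ contains no neutral point.
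The causal function $f$ is special if its strict values are dense in $\Rm$.
\end{defn}

A smooth function $\tau$ is {\it Lyapunov at $x$} if $d\tau_x$ is either zero or positive on $\mC(x)$.
It is a {\it Lyapunov function} if this holds at all points of $M$.
As in \cite{BS2}, the {\it stably recurrent set} $\mR$ is the set of points which are critical for all Lyapunov functions.
It is closed and contains the singular points. The following result is \cite[Theorem 1]{BS2}; we prove it in Section \ref{sec-proof}.

\begin{thm}[Bernard and Suhr]\label{thm}
Let $f$ be a special causal function and let $\epsilon>0$. Some Lyapunov function $\tau$ satisfies $|\tau-f|<\epsilon$ on $M$
and is regular outside of $\mR$, in the sense that $d\tau_x\cdot v>0$ for all $x\notin\mR$ and $v\in\mC(x)$.
\end{thm}

The last condition says that $d\tau_x\neq 0$ on $\mD-\mR$, which is all of $M-\mR$ when no cone is empty.
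The domain is not mentioned in the statement of \cite{BS2}, but it is in \cite[Theorem 2]{BS1}, from which
this part of the statement is derived, and it cannot be omitted. Indeed, for the empty cone field on $\Rm$,
the set $\mR$ is empty and $f(x)=x^2$ is special causal, while each smooth function at bounded distance from $f$ has a minimum.

Several ingredients of our proof are borrowed. Summing local bumps along a level, truncating the sum to a step function,
and adding such steps in locally finite sums or in rapidly convergent series is the scheme of \cite{besa1,besa2}.
Placing the steps at strict values comes from \cite{BS2}. So does the observation that a slightly widened future,
taken inside the sublevel set, remains small \cite[Lemma 15]{BS2}. We widen futures by means of chains, in the spirit of Conley \cite{Co},
and pass to the limit as in the Euler polygon method for differential inclusions \cite{AC}.
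Perturbing an inclusion to leave room for a convolution is also a familiar device in converse Lyapunov and barrier theorems \cite{CLS,MG}.

The simplification comes from mollifying the {\it indicator function} of the set reached by $\delta$-chains, at the same scale $\delta$.
The result is smooth, and it is monotone in the directions of $\mC$ by the very definition of a chain.
There is thus no Lipschitz hypersurface or anti-Lipschitz function to be constructed first, and no error term to be estimated.

The same construction gives in a few lines the basic property of $\mR$ which \cite[Proposition 5]{BS2} imports from \cite{BS1}.
It is not needed for Theorem \ref{thm}, and we prove it at the end of the paper.

\begin{prop}\label{prop-r}
Each nonsingular point of $\mR$ is the initial point of a nonconstant causal curve contained in $\mR$.
\end{prop}

The main application of the theorem, see \cite{besa2,mi,BS2}, therefore becomes self-contained as well.
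A {\it time function} is a causal function for which no point is neutral.

\begin{cor}
If $f$ is a time function, then $\mR$ is empty, and $f$ is a uniform limit of smooth functions whose differential is positive on $\mC$.
\end{cor}

\begin{proof}
There is no singular point, and $f$ is special. All Lyapunov functions are constant along a causal curve contained in $\mR$,
hence so is $f$, by Theorem \ref{thm}. Such a curve is thus constant, and $\mR$ is empty by Proposition \ref{prop-r}.
The second claim is now Theorem \ref{thm}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

We fix a smooth function $\chi:\Rm\lto[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi'>0$ on $(0,1)$, and $\chi=1$ on $[1,\infty)$.
Two elementary remarks will be used throughout.

\begin{itemize}
\item[(a)] Being Lyapunov at $x$ is preserved by composition with smooth nondecreasing functions, by finite sums, and by series
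converging in $C^\infty_{\rm loc}$. The differential of the sum is positive on $\mC(x)$ as soon as one of the terms has a nonzero differential at $x$.

\item[(b)] If a continuous one-form $q$ is positive on $\mC(x)$, then there is $c>0$ such that $q_y\cdot v\geq c|v|$ for all $y$ near $x$
and all $v\in\mC(y)$. In particular these points $y$ are not singular, and $q_y$ is positive on $\mC(y)$.
\end{itemize}
The first is immediate. If the second failed, there would be points $y_n\lto x$ and unit vectors $v_n\in\mC(y_n)$ with
$q_{y_n}\cdot v_n<1/n$. They would accumulate at a unit vector $v\in\mC(x)$ with $q_x\cdot v\leq0$.

\begin{prop}\label{prop-step}
Let $a$ be a strict value of the causal function $f$, and let $a'<a$. There is a Lyapunov function $\sigma:M\lto[0,1]$
equal to $0$ on $\{f\leq a'\}$ and to $1$ on $\{f\geq a\}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm} from Proposition \ref{prop-step}]
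For each $k\in\Zm$, the interval $(k\epsilon,(k+1)\epsilon)$ contains a strict value. We get a Lyapunov function $\sigma_k:M\lto[0,1]$
equal to $0$ on $\{f\leq k\epsilon\}$ and to $1$ on $\{f\geq(k+1)\epsilon\}$. The sums in
$$
\tau_1:=\epsilon\sum_{k\geq0}\sigma_k+\epsilon\sum_{k<0}(\sigma_k-1)
$$
are locally finite, so $\tau_1$ is a Lyapunov function. On $\{k\epsilon\leq f\leq(k+1)\epsilon\}$ it equals $\epsilon(k+\sigma_k)$, hence $|\tau_1-f|\leq\epsilon$.

By definition, $M-\mR$ is the union of the open sets $\{dg\neq0\}$, where $g$ ranges over Lyapunov functions.
A sequence $(g_i)_{i\geq1}$ suffices, since $M$ is second countable. We set
$$
\tau_0:=\sum_{i\geq 1} c_i\arctan g_i,
$$
where $0<c_i\leq2^{-i-1}\epsilon$ is so small that the $i$-th term has $C^i$ norm at most $2^{-i}$ on the $i$-th set of a compact exhaustion of $M$.
Then $|\tau_0|<\epsilon$. By (a), both $\tau_0$ and $\tau:=\tau_0+\tau_1$ are Lyapunov functions whose differential is positive on $\mC(x)$ for each $x\notin\mR$.
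Finally $|\tau-f|<2\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

The step functions are made of the following bumps.

\begin{lem}\label{lem-bump}
Let $P\subset M$ be closed, and let $x\in P$ be a nonsingular point. Assume that each causal curve $\gamma:[0,1]\lto P$ with $\gamma(0)=x$ is constant.
Then each neighborhood $V$ of $x$ contains the support of a smooth, compactly supported function $b:M\lto[0,\infty)$
which is Lyapunov on a neighborhood of $P$, and satisfies $b(x)>1$ and $db_x\neq0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop-step} from Lemma \ref{lem-bump}]
Set $P:=\{f\leq a\}$ and $N:=\{f=a\}$. Since $a$ is strict, no point of $N$ is singular, and each nonconstant causal curve starting on $N$ leaves $P$.
Choose a continuous proper function $\phi:M\lto[0,\infty)$. For each $x\in N$, the lemma gives a bump $b_x$ supported in
$\{f>a'\}\cap\{|\phi-\phi(x)|<1\}$.

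For each integer $j\geq 0$, we cover the compact set $N_j:=N\cap\{j\leq\phi\leq j+1\}$ by finitely many sets $\{b_x>1\}$ with $x\in N_j$.
The sum $h$ of all the selected bumps is locally finite. It is smooth, Lyapunov at each point of $P$, larger than $1$ on $N$, and zero on $\{f\leq a'\}$.
Define
$$
\sigma:=\chi\circ h\quad\text{on }\{f<a\},\qquad \sigma:=1\quad\text{on }\{f\geq a\}.
$$
This function is smooth and Lyapunov on the open set $\{f<a\}$, and it is identically $1$ on the open set $\{f>a\}\cup\{h>1\}$.
These two sets cover $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-bump}]
We identify an open neighborhood of $x$ in $V$ with $\Rm^m$, in such a way that $x=0$.
In this proof, norms are Euclidean and $B_r$ is the open ball of center $0$ and radius $r$.
Let $p\neq0$ be a linear form which is positive on $\mC(0)$. By (b), after multiplying $p$ by a constant and dilating the chart, we have
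\begin{equation}\label{eq-p}
p\cdot v\geq|v|>0\qquad\text{for all } y\in\bar B_3,\ v\in\mC(y).
\end{equation}
Set $K:=P\cap\bar B_3$. For $0<\delta<1$, we call {\it $\delta$-chain} a sequence $z_0,\ldots,z_\ell$ in $\Rm^m$, $\ell\geq0$,
such that $|z_0|<\delta$ and such that, for each $i<\ell$,
$$
z_{i+1}-z_i\in\mC(y_i)\cap B_\delta\qquad\text{for some $y_i\in K$ with $|z_i-y_i|<\delta$.}
$$
Let $A_\delta$ be the set of the last points of all $\delta$-chains. It contains $B_\delta$. It is open, because small translates of a
$\delta$-chain are $\delta$-chains, with the same points $y_i$.

\medskip
\noindent{\it Step 1. There is $\delta$ such that $A_\delta\subset B_2$.}
Otherwise, there are $\delta_n$-chains ending outside of $B_2$, with $\delta_n\lto0$. The polygonal curves $\gamma_n$ which join their
consecutive points have length more than $1$. By \eqref{eq-p}, we can parametrize them, from time $0$, so that $p\cdot\dot\gamma_n=1$.
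They are then $1$-Lipschitz and defined at least on $[0,1]$. Except at the corners,
\begin{equation}\label{eq-euler}
\dot\gamma_n(s)\in\mC(y)\qquad\text{for some $y\in K$ with $|\gamma_n(s)-y|<2\delta_n$.}
\end{equation}
By Ascoli's theorem, we can assume that $\gamma_n$ converges uniformly on $[0,1]$ to a Lipschitz curve $\gamma$.
This curve starts at $0$, lies in $K$ by \eqref{eq-euler}, and is not constant since $p\cdot\gamma(t)=t$.
By hypothesis, it is not causal. So at some $t\in(0,1)$ the derivative $\dot\gamma(t)$ exists and lies outside of the closed convex cone
$\mC(\gamma(t))\cup\{0\}$.

Take a linear form $q$ which is nonnegative on this cone and satisfies $q\cdot\dot\gamma(t)<0$.
After adding to it a small positive multiple of $p$, we can assume that $q$ is positive on $\mC(\gamma(t))$, hence by (b) on $\mC(y)$ for all $y$ near $\gamma(t)$.
In view of \eqref{eq-euler}, the functions $q\cdot\gamma_n$ are increasing on a fixed interval around $t$ for all large $n$.
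Their limit $q\cdot\gamma$ is nondecreasing there, which contradicts $q\cdot\dot\gamma(t)<0$.

\medskip
\noindent{\it Step 2. Convolution.}
We fix such a $\delta$, and a smooth function $\rho\geq0$ of integral $1$ supported in $B_\delta$. The function
$$
u(y):=\int_{\Rm^m}\mathbf 1_{A_\delta}(y+\xi)\,\rho(\xi)\,d\xi
$$
is smooth, takes values in $[0,1]$, equals $1$ at $0$, and vanishes outside of $B_{2+\delta}$.
Let $y\in K$, $v\in\mC(y)\cap B_\delta$ and $\xi\in B_\delta$. A $\delta$-chain ending at $y+\xi$ can be continued to $y+\xi+v$, so that
$$
\mathbf 1_{A_\delta}(y+v+\xi)\geq\mathbf 1_{A_\delta}(y+\xi).
$$
Integrating, we get $u(y+v)\geq u(y)$. Since $\mC(y)$ is a cone, it follows that $du_y\geq0$ on $\mC(y)$ for each $y\in K$.

\medskip
\noindent{\it Step 3. Truncation.}
Choose $\eta>0$ such that $|\eta p|<1/2$ on $\bar B_3$, and set $w:=u+\eta p-1/2$.
By Step 2 and \eqref{eq-p}, $dw_y$ is positive on $\mC(y)$ for $y\in K$, hence by (b) for $y$ in a neighborhood of $K$.
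Moreover $w<0$ on $B_3-B_{2+\delta}$. The function
$$
b:=\frac{2}{\chi(1/2)}\,\chi\circ w\quad\text{on }B_3,\qquad b:=0\quad\text{on }M-B_3
$$
is therefore smooth, supported in $\bar B_{2+\delta}$, and Lyapunov near each point of $P$.
We have $w(0)=1/2$, and $dw_0=\eta p\neq0$ because $u$ is maximal at $0$. Hence $b(x)=2$ and $db_x\neq0$.
\end{proof}

The proof of Theorem \ref{thm} is complete. It remains to establish the property of $\mR$ announced in the first section.

\begin{proof}[Proof of Proposition \ref{prop-r}]
If the conclusion fails at the nonsingular point $x\in\mR$, then Lemma \ref{lem-bump} applies with $P=\mR$.
The resulting function $b$ is Lyapunov outside of a compact set $Z$ disjoint from $\mR$.
Let $\tau_0$ be the Lyapunov function built in the proof of Theorem \ref{thm}. Its differential is positive on the compact set of
unit vectors of $\mC$ based in $Z$, hence so is the differential of $b+\lambda\tau_0$ when $\lambda$ is large.
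Then $b+\lambda\tau_0$ is a Lyapunov function on $M$. Its differential at $x$ is $db_x\neq0$, which is impossible since $x\in\mR$.
\end{proof}

\end{document}
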